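\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\GG}{\mathcal G}
\newcommand{\XX}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\cact}{\mathcal{C}act}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

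\title{An infinity properad of admissible fat graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that metric admissible fat graphs, with their non-associative gluing, form an $\infty$-properad equivalent to the properad of open-closed cobordisms. The proof yields strictly associative graph models of the cobordism category, and identifies the $\infty$-operad of normalized cacti with the little $2$-discs operad.
\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of surfaces with boundary can be modelled by metric fat graphs, and one would like the gluing of surfaces to be visible in the model. The \emph{admissible} graphs of Godin \cite{God}, whose incoming circles are embedded and disjoint, are suited to this. Egas Santander \cite{Egas} composes two such graphs by stretching each incoming circle of one to the length of an outgoing boundary cycle of the other, and then identifying the two. This models the gluing of surfaces and gives an associative composition on chains (see also \cite{WW}). It is not associative on spaces, because stretching a circle distorts the outgoing cycles that run along it.

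Basualdo Bonatto, Chettih, Linton, Raynor, Robertson and Wahl \cite{BCLRRW} resolved the simplest instance of this difficulty. They proved that the composition of Kaufmann's normalized cacti \cite{K05}, which have genus zero and one output, extends to an algebra over an operad $B\OO$ of bracketed trees, and hence to an $\infty$-operad. They left open whether the composition of general graphs can be made associative, or at least coherently homotopy associative, and suggested approaching this through a properadic version of $B\OO$. We answer both questions.

\medskip

We allow any genus and any combination of closed, open and free boundary, with two exceptions. The boundary of a connected surface may not consist of incoming circles alone, as there is then no admissible graph. It may not be entirely free either, as the mapping class group then has torsion in general, and no finite dimensional space of graphs classifies it. Let $\XX$ denote the collection of spaces of metric admissible fat graphs (Definition~\ref{def:X}). Let $\PP$ be the operad governing properads with an open and a closed color, and let $B\PP$ be the resolution proposed in \cite{BCLRRW}. Its algebras have strict symmetries and identities, and a composition that is associative up to coherent homotopy.

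\begin{Th}[Theorem~\ref{thm:A} and Corollary~\ref{cor:cat}]\label{ThA}
The composition of metric admissible fat graphs extends to a $B\PP$-algebra structure on $\XX$. The composition in the graph model of the cobordism category is part of an $A_\infty$-category with strict identities.
\end{Th}

All the higher homotopies are given by one formula. We also determine which $\infty$-properad is obtained. Write $\Cob$ for the properad of open-closed cobordisms, whose components are the classifying spaces of their mapping class groups.

\begin{Th}[Theorem~\ref{thm:B}]\label{ThB}
There are weak equivalences of $B\PP$-algebras
\[\XX\longleftarrow \mathcal Y\longrightarrow \GG\longleftarrow \mathcal Z\longrightarrow \Cob\]
in which $\GG$, $\mathcal Z$ and $\Cob$ are strict topological properads.
\end{Th}

The points of $\GG$ are admissible graphs with a parametrization of each outgoing boundary cycle. So $\GG$ is a strictly associative graph model, but an infinite dimensional one. The next result says that some extra data is necessary and that, away from three discs, finitely many parameters suffice.

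\begin{Th}[Theorems~\ref{thm:L} and~\ref{thm:nogo}]\label{ThC}
\leavevmode
\begin{enumerate}
\item There is a subproperad $\LL\subset\GG$ with finite dimensional components, which is equivalent to $\Cob$ with the three discs having a single input or output removed.
\item No way of choosing one parametrization of the outgoing cycles for each graph in $\XX$ makes the composition of $\XX$ associative.
\end{enumerate}
\end{Th}

The properad $\LL$ is an analogue in all genera of the cactus operad, which likewise has no operation of arity zero. We do not know whether the three discs can be added to a finite dimensional graph model. Finally, our method gives a short new proof of \cite[Theorem A]{BCLRRW}, and identifies the $\infty$-operad constructed there.

\begin{Th}[Theorem~\ref{thm:D}]\label{ThD}
The $B\OO$-algebra of normalized cacti of \cite{BCLRRW} is equivalent to the little $2$-discs operad.
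\end{Th}

Several of the ideas we use are not new. Adding a parametrization to a cactus is the idea behind the operad $MS$ of McClure and Smith \cite{MS}, as described by Salvatore \cite{Sal}, and it is also the starting point of \cite{BCLRRW}. Gluing fat graphs as a pushout occurs in \cite{God,Ram}, and variable lengths make the open gluing associative in \cite{CTZ}. Placing a homotopy on the inner edges of a tree goes back to Boardman and Vogt \cite{BV}. Theorem~\ref{ThB} relies on Egas Santander's theorem that marked admissible graphs form a contractible poset. Among other models, the weighted arc families of \cite{KLP,KP} glue associatively when their weights match, but a composite may leave the moduli space. The associative model of \cite{KSV} is made of stable curves rather than graphs. The open-closed cobordism category is described on chains in \cite{Cos}, and by an $\infty$-categorical universal property in \cite{BSZ}. None of these gives coherence for the composition of metric graphs.

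\section{Preliminaries on properads}

We work with compactly generated spaces, without a separation axiom. Thus products of quotient maps are quotient maps, and geometric realization preserves finite products. A map of algebras over a colored operad is an \emph{equivalence} if it is a weak homotopy equivalence in each color. Two algebras are \emph{equivalent} if a zig-zag of equivalences connects them.

\subsection{The operad of properads}
A \emph{profile} is a non-zero element of $\N^4$, which counts closed inputs, open inputs, closed outputs and open outputs. A \emph{scheme} is a finite connected directed graph with no directed cycle and at least one external edge, whose edges are colored open or closed. The external edges of each of the four kinds are numbered, and so are the edges of each kind at every vertex. A single edge without vertices is allowed.

The operad $\PP$ has the profiles as colors. The set $\PP(\pi;\pi_1,\dots,\pi_k)$ consists of the isomorphism classes of schemes of profile $\pi$ with vertices numbered $1,\dots,k$, of profiles $\pi_1,\dots,\pi_k$. Composition substitutes schemes into vertices; see \cite[Section 14.1]{YJ}. A \emph{properad} will mean a $\PP$-algebra, so our properads have two colors and no operations of profile zero. The operations of $\PP$ of arity zero are the two identities, and those of arity one are renumberings. The schemes with two vertices give the \emph{binary compositions}, and every larger scheme is a composite of these.

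\subsection{The operads $B\QQ$}
Let $\QQ$ be a discrete colored operad. We write $B\QQ$ for the quotient $W_0\QQ$ of the Boardman--Vogt construction defined in \cite[Appendix A]{BCLRRW}. Its points are rooted trees with vertices labeled by operations of $\QQ$ and inner edges of lengths in $[0,1]$, up to the usual equivariance and the following relations.
\begin{enumerate}
\item[(W1)] An inner edge of length $0$ may be collapsed, composing the labels at its ends.
\item[(W2)] A vertex labeled by an element of $\QQ(c;c)$ may be composed into an adjacent vertex, and deleted if its label is an identity. If this merges two inner edges, the new edge has the larger of their lengths.
\item[(W3)] A vertex of arity zero may be composed into the vertex below it.
\end{enumerate}
Trees are composed by grafting, and the new edge has length $1$. Composing all labels gives a homotopy equivalence $B\QQ\to\QQ$, through which every $\QQ$-algebra is a $B\QQ$-algebra. For the operad of operads $\OO$, this $B\OO$ is the operad of bracketed trees, by \cite[Theorem C]{BCLRRW}.

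\section{Straightening an algebra}

In this section we give a criterion for a deformation retract of a $\QQ$-algebra to be a $B\QQ$-algebra.

\begin{definition}
A \emph{straightening} of a $\QQ$-algebra $E$ is a family of homotopies $h\colon[0,1]\times E(c)\to E(c)$ such that
\begin{enumerate}
\item[(S1)] $h_0=\id$ and $h_th_u=h_{\max(t,u)}$;
\item[(S2)] $h_t$ commutes with the operations in $\QQ(c;c)$, and fixes the points given by the operations of arity zero.
\end{enumerate}
\end{definition}

By (S1), $h$ is a deformation retraction of $E$ onto $h_1E$.

\begin{example}\label{ex:S1}
The following homotopies satisfy (S1).
\begin{enumerate}
\item[(a)] For a continuous non-decreasing function $f$ on $[0,1]$ with $f(0)=0$, let $f^t$ be linear on $[0,t]$ and equal to $f$ on $[t,1]$. Then $(f^t)^u=f^{\max(t,u)}$, and $f^1$ is linear. Continuity at $t=0$ follows from $\|f^t-f\|_\infty\le f(t)$.
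\item[(b)] For $c\ge0$, let $\kappa^c_t$ be the nearest point projection of $[0,\infty)$ onto the interval $[tc,\,c+(1-t)/t]$. These intervals decrease from $[0,\infty)$ to $\{c\}$.
\item[(c)] If $p$ satisfies (S1) on $E$ and $n$ satisfies it on $p_1E$, take $h_t=p_{2t}$ for $t\le\frac12$ and $h_t=n_{2t-1}p_1$ for $t\ge\frac12$.
\end{enumerate}
\end{example}

\begin{theorem}\label{thm:straight}
Let $h$ be a straightening of a $\QQ$-algebra $E$. Then $X=h_1E$ is a $B\QQ$-algebra, in which the tree with one vertex, labeled $q$, acts by $h_1\circ q$. There are equivalences of $B\QQ$-algebras $X\leftarrow Y\to E$.
\end{theorem}

\begin{proof}
For each $u\in[0,1]$ we define an action $\alpha_u$ of $B\QQ$ on $E_u=h_uE$, which is the fixed set of $h_u$. Given a tree with points of $E_u$ at its leaves, work from the leaves to the root:
\begin{equation}\label{eq:rule}
\begin{gathered}
\text{apply the label at each vertex,}\\
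\text{apply $h_{\min(t,u)}$ on each inner edge of length $t$, and $h_u$ at the root.}
\end{gathered}
\end{equation}
Relation (W1) is respected because $h_0=\id$, and (W3) by the second half of (S2). For (W2), a label in $\QQ(c;c)$ can be moved past the homotopies on the adjacent edges by (S2). If both edges are inner, we use
\[h_{\min(t,u)}h_{\min(t',u)}=h_{\min(\max(t,t'),u)}.\]
If one is a leaf, we use that $h_{\min(t,u)}$ fixes $E_u$. If one is the root, we use $h_uh_{\min(t,u)}=h_u$. An edge of length $1$ carries $h_u$, as does the root, so the rule is compatible with grafting. Hence $\alpha_u$ is an action, and it is jointly continuous in $u$ and its arguments. The action $\alpha_0$ is the given one on $E_0=E$, and $\alpha_1$ is the required one on $E_1=X$.

Let $Y(c)$ be the space of paths $y\colon[0,1]\to E(c)$ with $y(u)\in E_u$ for all $u$. Acting by $\alpha_u$ at time $u$ makes $Y$ a $B\QQ$-algebra, and the evaluations $ev_0\colon Y\to E$ and $ev_1\colon Y\to X$ are maps of algebras. The map $ev_0$ has the section $s(e)=(u\mapsto h_ue)$. The paths $u\mapsto h_uy(ru)$, for $r\in[0,1]$, give a homotopy from $s\circ ev_0$ to the identity. So $ev_0$ and $s$ are homotopy equivalences, and so is $ev_1$ because $ev_1\circ s=h_1$.
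\end{proof}

\section{Admissible fat graphs as an infinity properad}

We first build a strict properad $\GG$ of parametrized graphs, and then obtain $\XX$ from it by straightening.

\subsection{Parametrized graphs}
A \emph{graph} is given by finite sets of vertices and half-edges, a source map, and an involution on the half-edges. The fixed half-edges are \emph{legs}, and the other orbits are \emph{edges}. Our graphs are connected and have at least one leg. We impose no condition on valences, and call a vertex \emph{erasable} if it has exactly two half-edges, neither of which is a leg.

A \emph{fat graph} has a cyclic order at each vertex, and so thickens to an oriented surface. Each boundary circle of this surface gives a \emph{boundary cycle}, a cyclic word in the oriented edges and the legs. These words determine the fat graph. We always assume that each leg is labeled as an open or closed input or output, that the legs of each kind are numbered, and that a closed leg is the only leg in its boundary cycle. Such a graph has no non-trivial automorphisms.

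\begin{definition}
A fat graph $G$ is \emph{admissible} if the boundary cycle of each closed input $b$ is an embedded circle $C_b$, and the circles and vertices belonging to distinct closed and open inputs are disjoint. For such a graph, let $D(G)$ be the space of pairs $(\ell,f)$ as follows.
\begin{itemize}
\item The function $\ell$ gives each edge a length in $[0,\infty)$. Each $C_b$ has length $1$, and the edges of length $0$ form a forest whose collapse is admissible.
\item The family $f$ has one member for each closed output $a$. It is a continuous non-decreasing surjection $f_a\colon[0,1]\to[0,L_a]$, where $L_a$ is the length of the boundary cycle of $a$.
\end{itemize}
We give $D(G)$ the topology of uniform convergence. The space $\GG(\pi)$ is the quotient of the disjoint union of the $D(G)$ of profile $\pi$ by two moves, which leave $f$ unchanged: collapsing an edge of length $0$, and erasing an erasable vertex while adding the lengths of its two edges.
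\end{definition}

A point $\gamma\in\GG$ has a \emph{realization} $|\gamma|$, the metric graph obtained by collapsing the edges of length $0$. Each leg gives a map $j$ to $|\gamma|$. For an open leg it is the inclusion of its vertex. For a closed input $b$, the embedding $j_b\colon\R/\Z\to|\gamma|$ runs through $C_b$ at unit speed, starting at the leg, against the boundary orientation. For a closed output $a$, the map $j_a\colon\R/\Z\to|\gamma|$ sends $t$ to the point at distance $f_a(t)$ from the leg along its boundary cycle, following the boundary orientation.

Each $\gamma$ has a unique representative with positive lengths and no erasable vertex, and $f_a(t)$ is the length of the path $j_a|_{[0,t]}$. Consequently:
\begin{equation}\label{eq:det}
\begin{gathered}
\text{$\gamma$ is determined by the metric graph $|\gamma|$, the maps $j$, and the boundary}\\
\text{cycles, seen as closed paths in $|\gamma|$ with the legs marked along them.}
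\end{gathered}
\end{equation}

\subsection{A properad $\GG$ of parametrized graphs}\label{sec:glue}
Let $\gamma_1$ and $\gamma_2$ be represented in $D(G_1)$ and $D(G_2)$. A binary composition matches some outputs $a$ of $\gamma_1$ with inputs $b$ of $\gamma_2$ of the same color. We define the composite $\gamma$ as follows.

For an open pair $(a,b)$, join the two legs into an edge of length $0$. For a closed pair, one side of $C_b$ carries only the leg $b$. Let $x_1,\dots,x_m$ be the half-edges on the other side, legs included, listed in the direction of $j_b$ and starting with those at the vertex of $b$. Let $0\le t_1\le\dots\le t_m\le1$ be their positions on $C_b$. Remove $C_b$ and $b$. Attach $x_1,\dots,x_m$ to $G_1$, in this order along the boundary cycle of $a$, at distances
\[f_a(t_1)\le\dots\le f_a(t_m)\]
from $a$, subdividing edges where necessary. Then remove $a$. No edge is rescaled.

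The realization of the result is the pushout
\begin{equation}\label{eq:pushout}
|\gamma|=\big(|\gamma_1|\sqcup|\gamma_2|\big)\big/(j_a\sim j_b).
\end{equation}
A passage along $C_b$ from $x_i$ to $x_{i+1}$ has been replaced by the passage along the cycle of $a$ between the same half-edges. So the boundary cycles of $\gamma$ are the images of those of $\gamma_1$ and $\gamma_2$, with the cycles of the matched closed legs omitted, and with the others cut and rejoined at the matched open legs.

The unmatched outputs of $\gamma_1$ keep their parametrizations. A closed output $d$ of $\gamma_2$ is parametrized by $\theta_d\circ f_d$, where
\begin{equation}\label{eq:theta}
\theta_d(y)=\sum_e\psi_e(y_e).
\end{equation}
Here $e$ runs over the oriented edges in the cycle of $d$, and $y_e$ is the length of the part of $e$ covered by the first $y$ units of that cycle. If $e$ lies on a matched circle $C_b$ and starts at position $s$, then $\psi_e(z)=f_a(s+z)-f_a(s)$. Otherwise $\psi_e(z)=z$. With this definition, each map $j$ of $\gamma$ is the image in \eqref{eq:pushout} of the corresponding map of $\gamma_1$ or $\gamma_2$.

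\begin{prop}\label{prop:G}
These compositions make $\GG$ a topological properad.
\end{prop}

\begin{proof}
The maps $j_b$ together form an embedding. Hence $|\gamma_1|$ and the complement of the matched inputs in $|\gamma_2|$ embed disjointly in the pushout, and the remaining inputs are again embedded and disjoint. The pushout has the same Euler characteristic as the combinatorial graph we constructed, namely $\chi(G_1)+\chi(G_2)$ minus the number of open pairs. So the edges of length $0$ form a forest. Thus $\gamma$ is a point of $\GG$, and by \eqref{eq:det} it is independent of the choices made.

For continuity it suffices to fix $G_1$ and $G_2$. A \emph{pattern} places each $x_i$ on an oriented edge of the cycle of its output $a$, and orders all the half-edges placed on the two sides of any one edge of $G_1$, compatibly with the order $x_1,\dots,x_m$ along each cycle. (If $G_1$ has no edge, the only pattern places them all at its vertex.) A pattern determines an admissible graph $G$, in which each $x_i$ subdivides its edge at a new vertex. The lengths it prescribes for the pieces of the edges of $G_1$ are linear expressions in the lengths of $G_1$ and the numbers $f_a(t_i)$. They are therefore continuous on $D(G_1)\times D(G_2)$, and the set where they are all non-negative is closed. These finitely many closed sets cover $D(G_1)\times D(G_2)$. On each of them the composition is a continuous map to $D(G)$, since \eqref{eq:theta} is jointly continuous in $y$ and the data.

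Now compose graphs $\gamma_v$ along an arbitrary scheme, by binary compositions in any order. The realization is the quotient of $\coprod_v|\gamma_v|$ by the relations $j_a\sim j_b$ for all inner edges of the scheme. It is the disjoint union, as a set, of the complements of the matched inputs in the $|\gamma_v|$, and it inherits its lengths from them. Its maps $j$ and boundary cycles are the images of those of the $\gamma_v$, as above. None of this depends on the order, so composition is associative by \eqref{eq:det}. It is clearly compatible with renumbering.

The open identity is a vertex with two legs. The closed identity is a loop of length $1$ with the input on one side of its vertex, the output on the other, and $f=\id$.
\end{proof}

\subsection{$\XX$ is a $B\PP$-algebra}
The \emph{valence} of a point of a graph is the number of ends of edges and open legs at it; closed legs are not counted. The \emph{core} is the smallest connected subgraph containing all embedded circles and all open legs. For a tree whose only leg is a closed output, we take the core to be the vertex of that leg. The rest of a graph consists of trees hanging from its core.

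A graph is \emph{exceptional} if it is a tree with at most two legs. Suppose that a graph is not exceptional and equals its core. Then all its points have valence at least $2$. The \emph{stem} of an open leg is the path, possibly of length $0$, from that leg to the first point of valence at least $3$. Both sides of a stem lie in the boundary cycle of its leg, so the cycle of a closed leg never runs along a stem.

\begin{definition}\label{def:X}
A non-exceptional $\gamma\in\GG$ is \emph{normalized} if it equals its core, its stems have length $1$, and each $f_a$ is linear. Each exceptional type has one normalized graph: an edge of length $1$ if there are two open inputs, and a single vertex otherwise. Let $\XX\subset\GG$ be the subspace of normalized graphs.
\end{definition}

Call an admissible graph \emph{reduced} if it is not exceptional, equals its core, has no erasable vertex, and has stems of one edge each. For reduced $G$, let $D^1(G)\subset D(G)$ be the set of normalized points. It is a finite dimensional space of length functions. If stems and closed legs are regarded as leaves, the reduced graphs are the non-degenerate admissible fat graphs of \cite{Egas}, with inputs and outputs exchanged as in \cite{BCLRRW}.

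Normalized graphs are composed as described in the introduction. Each matched circle $C_b$ is stretched uniformly to length $L_a$ and identified with the cycle of $a$, starting from the legs, and matched open leaves are joined. One then passes to the core and resets the stems to their standard length.

\begin{prop}\label{prop:h}
The properad $\GG$ has a straightening $h$ with $h_1\GG=\XX$. Apart from its exceptional points, which are isolated, $\XX$ has the quotient topology from the spaces $D^1(G)$.
\end{prop}

\begin{proof}
We construct $h$ in two stages, as in Example~\ref{ex:S1}(c).

The first stage $p_t$ retracts $|\gamma|$ onto the set of points within distance $R=(1-t)/t$ of the core, and composes each $j_a$ with this retraction. On $D(G)$, an edge $e$ outside the core whose nearer end is at distance $r$ from the core receives the length $\min(\ell(e),\max(R-r,0))$. Each $f_a$ is composed with the induced map of boundary cycles. This is a continuous map $[0,1]\times D(G)\to D(G)$. Its description on realizations shows that it descends to $\GG$ and satisfies (S1). The image of $p_1$ consists of the graphs that equal their core.

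On this image, the second stage $n_t$ replaces each $f_a$ by $f_a^t$ and each stem length $\lambda$ by $\kappa^1_t(\lambda)$, in the notation of Example~\ref{ex:S1}. An exceptional core is an interval, possibly a point. We replace its length $\lambda$ by $\kappa^c_t(\lambda)$, where $c$ is the length of the normalized graph of its type. No positive stem becomes zero, so admissibility is preserved, and (S1) holds.

We check that $n_tp_1$ is continuous on each $D(G)$; this is clear if $G$ is exceptional. Otherwise, let $G^+$ be obtained by moving each open leg of $G$ to the end of a new edge. Collapsing edges of a core does not lower valences. Hence a stem of $p_1\gamma$ has as its length the sum of the lengths in the corresponding stem of the core of $G$. Give the edges of that stem length $0$, and give the new edge the whole new length. This represents $n_tp_1$ by a continuous map $[0,1]\times D(G)\to D(G^+)$.

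Both stages commute with renumbering and fix the two identities, so $h$ is a straightening. Its image $h_1\GG$ is $\XX$. Finally, collapse the hanging trees and the old stems of $G^+$, and erase the erasable vertices. This gives a reduced graph $G'$, and $h_1$ is represented by a continuous map $D(G)\to D^1(G')$. So $h_1\colon\GG\to\XX$ is continuous for the quotient topology on $\XX$. As the inclusion is also continuous for that topology, it is the subspace topology.
\end{proof}

\begin{theorem}\label{thm:A}
The composition of normalized graphs is part of a $B\PP$-algebra structure on $\XX$, and there are equivalences of $B\PP$-algebras $\XX\leftarrow\mathcal Y\to\GG$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:straight} to Proposition~\ref{prop:h}. A scheme with two vertices acts by gluing in $\GG$ along linear parametrizations and then applying $h_1$. This is the composition of normalized graphs.
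\end{proof}

In the language of brackets, the rule \eqref{eq:rule} says: glue the graphs inside a bracket of weight $t$, and apply $h_t$ to the result before gluing any further.

\begin{remark}
The normalization of lengths in Definition~\ref{def:X} is our own choice, and other conventions are possible. Coherent associativity does not depend on it. The full construction $W\PP$ is built by freely attaching cubes, beginning with the trees with one vertex. So binary compositions that are homotopic to ours also extend to a $W\PP$-algebra, and such structures can be carried along homotopy equivalences \cite[Chapters III and IV]{BV}. That argument gives neither a formula nor strict symmetries and identities, and we do not use it.
\end{remark}

\section{The relationship between graphs and cobordisms}

We now compare $\GG$ with surfaces. The comparison passes through spaces of marked graphs, which are weakly contractible and compatible with gluing.

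\subsection{The properad of cobordisms}
A \emph{cobordism} is a compact connected oriented surface $S$ with at least one, and finitely many, disjoint parametrized circles or intervals in its boundary. These are labeled incoming or outgoing, and numbered. The rest of the boundary is \emph{free}. We require that $\partial S$ is not a union of incoming circles. Isomorphisms are orientation preserving homeomorphisms that respect the numbered parametrizations, and $\Mod(S)$ is the group of isotopy classes of automorphisms. An admissible graph thickens to a cobordism, called its \emph{type}. We write $\GG_S$ and $\XX_S$ for the subspaces of graphs of type $S$.

To glue cobordisms strictly associatively we use formal composites (compare \cite{Til}). Choose one cobordism in each isomorphism class. An object $A$ of the groupoid $\mathcal S(\pi)$ is a scheme of profile $\pi$ whose vertices are decorated by chosen cobordisms of the appropriate profiles. Let $\Sigma(A)$ be the cobordism obtained by gluing these, with a cylinder or strip inserted for every edge of the scheme, external edges included. The morphisms from $A$ to $A'$ are the isotopy classes of isomorphisms $\Sigma(A)\to\Sigma(A')$.

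Schemes act on objects by substitution and on morphisms by gluing. For the latter, consecutive cylinders or strips are merged by a rescaling, which is unique up to isotopy. So $\mathcal S$ is a properad in groupoids. Its classifying space is the properad $\Cob$, and $\Cob(\pi)\simeq\coprod_S B\Mod(S)$, with one summand for each isomorphism class of profile $\pi$.

\subsection{Marked graphs}
Let $S_0\subset\partial S$ consist of the base points of the parametrized circles and intervals, and let $\Pi(S,S_0)$ be the fundamental groupoid on this set. A \emph{spine} is an embedding $G\to S$ of an admissible graph, with the legs ending in $S_0$, that extends to an isomorphism from the thickening of $G$. For $\gamma$ represented in $D(G)$, a spine gives a homotopy equivalence $S\simeq G\to|\gamma|$, and thus a fully faithful functor
\[\mu\colon\Pi(S,S_0)\longrightarrow\Pi|\gamma|.\]
We call such a functor a \emph{marking} of $\gamma$. Collapsing an edge or erasing a vertex turns spines into spines, and conversely, so this notion does not depend on $G$.

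The group $\Mod(S)$ acts transitively on the isotopy classes of spines $G\to S$. It also acts faithfully on $\Pi(S,S_0)$. Indeed, choose disjoint arcs with ends in the parametrized boundary that cut $S$ into discs and annuli with one free boundary circle. An automorphism that fixes these arcs up to homotopy is isotopic to the identity, by the Alexander method \cite[Section 2.3]{FM}. It follows that markings correspond bijectively to isotopy classes of spines, and that $\Mod(S)$ permutes them freely and transitively.

Let $\TT(S)$ be the set of marked graphs $(\gamma,\mu)$. We topologize it as a quotient of a disjoint union of spaces $D(G)$, one for each isotopy class of spines. Let $\TT^1(S)$ be the subspace of normalized marked graphs. The maps in the proof of Proposition~\ref{prop:h} are defined on each $D(G)$, and change $|\gamma|$ by evident homotopy equivalences along which markings are carried. They therefore lift to a $\Mod(S)$-equivariant deformation retraction of $\TT(S)$ onto $\TT^1(S)$. As before, $\TT^1(S)$ has the quotient topology from the spaces $D^1(G)$.

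Let $\mathcal E(S)$ be the set of reduced spines of $S$ up to isotopy, where $G'\ge G$ if $G$ is obtained from $G'$ by collapsing a forest that contains no stem. The edges of a reduced spine are dual to pairwise non-isotopic arcs, so this forest is unique. We use the following result.

\begin{theorem}[{\cite[Theorem A and its proof]{Egas}}]\label{thm:egas}
Suppose that $S$ is not of exceptional type, and has a parametrized interval or an outgoing circle. Then the poset $\mathcal E(S)$ has a contractible nerve.
\end{theorem}

\begin{lemma}\label{lem:contr}
For every cobordism $S$, the space $\TT^1(S)$ is weakly contractible, and $\TT^1(S)\to\XX_S$ is a principal $\Mod(S)$-covering.
\end{lemma}

\begin{proof}
If $S$ is exceptional, both spaces are points and the group is trivial. Assume it is not. We represent each normalized graph by a reduced graph with positive lengths.

Let $z\in\TT^1(S)$ have spine $G$, and let $\varepsilon>0$ be smaller than all its edge lengths. Consider the marked graphs that have no edge of length $\varepsilon$, and whose edges shorter than $\varepsilon$ form a forest with collapse the spine $G$. They form an open neighborhood of $z$. It is disjoint from its translates, because $\Mod(S)$ acts freely on spines. The orbit space is $\XX_S$, which proves the second claim.

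For $G\in\mathcal E(S)$, let $U_G\subset\TT^1(S)$ be the set of points whose spine is $\ge G$. If $G=G'/F$, the preimage of $U_G$ in $D^1(G')$ consists of the length functions that vanish only on edges of $F$; in all other cells it is empty. So $U_G$ is open. It contracts along straight lines to any fixed point of $D^1(G)$ with positive lengths, compatibly on all cells because $F$ is unique. By McCord's theorem \cite[Theorems 2 and 6]{McC}, a space that maps continuously to a poset, with weakly contractible preimages of the open sets $\{G'\ge G\}$, is weakly equivalent to the nerve of the poset. This proves the first claim when Theorem~\ref{thm:egas} applies.

In the remaining case, $\partial S$ consists of incoming circles and at least one free circle $\beta$. Let $S'$ be $S$ with $\beta$ made outgoing. Then $\TT^1(S')$ is weakly contractible, and forgetting the output defines a map $\TT^1(S')\to\TT^1(S)$. A spine of $S'$ is a spine of $S$ together with an arc from the boundary cycle parallel to $\beta$ to the base point of $\beta$. Such an arc is specified by a point in the universal cover $\R$ of this cycle. Distinct points give distinct marked graphs: the cycle has positive length and does not backtrack, so its universal cover embeds in that of the graph. Hence each fiber is a line.

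Over $U_G$, take as coordinate on this line the signed distance from the midpoint of a fixed lift of an edge of $G$ in the cycle. The resulting bijection with $U_G\times\R$ and its inverse are both given by linear formulas in the lengths, on the members of a locally finite closed cover of each cell. So the map is a fiber bundle with fiber $\R$, and $\TT^1(S)$ is weakly contractible.
\end{proof}

\begin{lemma}\label{lem:markglue}
If $S$ is glued from cobordisms $S_v$ along a scheme, the composition of $\GG$ lifts to a continuous map $\prod_v\TT(S_v)\to\TT(S)$. These maps are associative, and natural for isomorphisms of the $S_v$.
\end{lemma}

\begin{proof}
Let $(\gamma_v,\mu_v)$ be marked graphs, with composite $\gamma$. A marking sends each parametrized circle to the class of the corresponding loop $j$. So the functors $\mu_v$, followed by the maps to $\Pi|\gamma|$, agree on the glued boundaries. By van Kampen's theorem they define a functor on $\Pi(S,\bigcup_v(S_v)_0)$, and we let $\mu$ be its restriction to $\Pi(S,S_0)$. This construction is natural and associative. We must show that $\mu$ is a marking and that $(\gamma,\mu)$ varies continuously, and it suffices to do so for a binary composition.

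Fix spines of $G_1$ and $G_2$, and a pattern as in the proof of Proposition~\ref{prop:G}, with associated graph $G$. Matched open legs already form an edge in $S$. For a closed pair $(a,b)$, the region of $S$ between the cycle of $a$ and $C_b$ is an open annulus, which the arc $a\cup b$ cuts into a rectangle. Erase $C_b$, $a$ and $b$, and prolong $x_1,\dots,x_m$ by disjoint arcs across the rectangle to the places prescribed by the pattern. This embeds $G$ in $S$ with the right cyclic orders. The complement is still a collar of $\partial S$, since the complementary regions along $C_b$ have only been widened. So the embedding is a spine.

This spine induces $\mu$. Indeed, the maps $G_1\to|\gamma|$ and $G_2\to|\gamma|$ extend over each rectangle by a map that factors through the boundary path $[0,L_a]\to|\gamma|$. The arc prolonging $x_i$ becomes a loop in $[0,L_a]$ based at $f_a(t_i)$, and is thus null-homotopic.

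The spine depends only on the two given spines and the pattern. The closed cover used for Proposition~\ref{prop:G} therefore proves continuity here as well.
\end{proof}

\subsection{Comparison with $\Cob$}

\begin{theorem}\label{thm:B}
There are equivalences of properads $\GG\leftarrow\mathcal Z\to\Cob$. Hence $\XX$ and $\Cob$ are equivalent $B\PP$-algebras.
\end{theorem}

\begin{proof}
The assignment $A\mapsto\TT(\Sigma(A))$ is a functor on $\mathcal S(\pi)$. Let $\mathcal Z(\pi)$ be its homotopy colimit, the realization of the simplicial space
\[[r]\longmapsto\coprod_{A_0\to\dots\to A_r}\TT(\Sigma(A_0)).\]
Markings only involve fundamental groupoids, so they are unaffected by inserting or merging cylinders and strips. By Lemma~\ref{lem:markglue}, the spaces of $r$-simplices thus form a properad, whose identities are those of $\GG$ with their standard markings. By naturality the simplicial operators are maps of properads. So $\mathcal Z$ is a properad, and forgetting the surfaces or the graphs gives maps of properads to $\GG$ and $\Cob$.

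The part of $\mathcal Z$ of type $S$ is equivalent to the homotopy orbit space $\TT(S)_{h\Mod(S)}$, and so to $\TT^1(S)_{h\Mod(S)}$. By Lemma~\ref{lem:contr}, the projections of the latter to $B\Mod(S)$ and to $\XX_S\simeq\GG_S$ are fiber bundles with weakly contractible fibers. So both maps are equivalences. The last statement follows from Theorem~\ref{thm:A}.
\end{proof}

To pass to the cobordism category we allow disconnected graphs. For a properad $E$ and $\pi\in\N^4$, let $E^\sqcup(\pi)$ be the disjoint union, over the partitions of the inputs and outputs into non-empty blocks, of the products of the spaces of $E$ associated to the blocks. Compose along connected components, and discard any component left with no input or output. This makes $E^\sqcup$ a prop, and in particular a topological category with object set $\N^2$. Nothing is ever discarded in the \emph{positive boundary} subcategory, where every component has an output.

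\begin{cor}\label{cor:cat}
Let $\QQ$ be the operad governing categories with object set $\N^2$, or the one governing two-colored props. The composition of the normalized graphs $\XX^\sqcup$ extends to a $B\QQ$-algebra equivalent to $\Cob^\sqcup$. The same holds for the positive boundary parts.
\end{cor}

In the first case, the components of $B\QQ$ are associahedra, and its algebras are $A_\infty$-categories with strict identities.

\begin{proof}
Applying $h_t$ to each component defines a straightening of the $\QQ$-algebra $\GG^\sqcup$, with image $\XX^\sqcup$. So Theorem~\ref{thm:straight} applies. The functor $(-)^\sqcup$ preserves equivalences, and we conclude by Theorem~\ref{thm:B}. All the maps involved preserve the type of each component.
\end{proof}

\section{Making the composition associative}

In this section we determine how much of the extra data in $\GG$ is needed.

\subsection{A finite dimensional properad}

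\begin{definition}
Let $\LL\subset\GG$ consist of the graphs $\gamma$ such that
\begin{enumerate}
\item every point of $|\gamma|$ has valence at least $2$;
\item for each closed output $a$, the loop $j_a\colon\R/\Z\to|\gamma|$ has positive and locally constant speed, except at finitely many times, at which it is at a point of valence at least $3$.
\end{enumerate}
\end{definition}

The first condition says that $\gamma$ equals its core and is not a tree with one leg. The second says that each side of an edge in an outgoing cycle has its own speed, and that the speed does not change merely on passing a closed leg.

\begin{theorem}\label{thm:L}
The collection $\LL$ is a subproperad of $\GG$. If $S$ is not a disc with a single input or output, then $\LL_S=\LL\cap\GG_S$ is a separable metrizable space of finite covering dimension, and $\LL_S\to\GG_S$ is a homotopy equivalence.
\end{theorem}

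\begin{proof}
Clearly $\LL$ contains the identities and is closed under renumbering. Consider a binary composite of $\gamma_1,\gamma_2\in\LL$, and write $v$ for the valence before gluing. A point $y\in|\gamma_1|$ has, in the composite, the valence
\[v(y)+\sum_z\big(v(z)-2\big),\]
where $z$ runs over the points of the matched inputs of $\gamma_2$ that map to $y$. The other points of $|\gamma_2|$ keep their valence. So gluing lowers no valence. This gives (1), and also (2) for the outputs of $\gamma_1$.

Let $d$ be a closed output of $\gamma_2$. Its new parametrization is strictly increasing by \eqref{eq:theta}. Suppose that at some time the new loop $j_d$ is at a point of valence $2$. Then the old loop is at a point $z$ of valence $2$, and has constant positive speed near that time. If $z$ is not on a matched circle, the speed is unchanged. If $z=j_b(s)$, then $j_a(s)$ also has valence $2$, and the speed is multiplied by the speed of $j_a$, which is constant and positive near $s$. This proves (2).

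Now fix $S$ as in the statement, so that every $L_a$ is positive on $\GG_S$. For a parametrization $f\colon[0,1]\to[0,L]$ and $t<1$, define $F_t$ by
\[F_t\big((1-t)u+tf(u)/L\big)=f(u),\]
and let $F_1$ be linear. For $t<1$ the argument of $F_t$ is a homeomorphism of $[0,1]$ in the variable $u$, so $F_t$ depends continuously on $(t,f)$. Continuity at $t=1$ follows from $|F_t(w)-Lw|\le(1-t)L$. We obtain a homotopy on $\GG_S$ that fixes $\XX_S$. If $f$ is strictly increasing, then $F_t^{-1}(y)=(1-t)f^{-1}(y)+ty/L$, so the homotopy preserves $\LL_S$. Following it by the adjustment $n_t$ of the stems deforms $\LL_S$ onto $\XX_S$. Hence $\LL_S\to\GG_S$ is a homotopy equivalence.

There are finitely many admissible graphs $G$ of type $S$ with all valences at least $2$ and no erasable vertex, and this class is closed under admissible collapses. The retraction $p_1$ factors through these $D(G)$ on each cell, so $p_1\GG_S$ is a quotient of their disjoint union. The identifications are made along finitely many closed faces, so the quotient map is closed and has finite fibers. Therefore $p_1\GG_S$ and its subspace $\LL_S$ are separable and metrizable \cite[Theorem 4.4.15]{Eng}.

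The points of $\LL_S$ with positive lengths on a given $G$ are continuously and injectively parametrized by the edge lengths and the times spent on the oriented edges. These range over a locally closed subset of $\R^{3e}$, where $e$ is the number of edges of $G$. So $\LL_S$ is a countable union of compact sets of bounded dimension. It has finite dimension by the countable sum theorem \cite[Theorem 7.2.1]{Eng}.
\end{proof}

\subsection{Normalized graphs admit no associative gluing rule}
One might hope to stay in $\XX$ and replace the linear parametrizations by better ones. This fails already for graphs of genus zero with $k\ge1$ closed inputs, one closed output and no other boundary. A \emph{gluing rule} chooses a parametrization $f^z$ of the output of each such normalized graph $z$, with no continuity assumption in $z$. It defines compositions $y\circ_iz$: glue $(z,f^z)$ to the $i$th input of $y$ as in Section~\ref{sec:glue}, and forget the parametrization of the result. We write $j^z$ for the loop defined by $f^z$.

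\begin{theorem}\label{thm:nogo}
No gluing rule satisfies $(x\circ_1y)\circ_iz=x\circ_1(y\circ_iz)$ for all $x,y,z$.
\end{theorem}

\begin{proof}
Suppose that a rule does. For $t\in\R/\Z$, let $x_t$ be the circle with its output leg at position $t$. Then $x_t\circ_1w$ is $w$ with its output leg moved forward by the distance $f^w(t)$. The graph $w$ has no automorphisms fixing its inputs, so $x_t\circ_1w$ determines $f^w(t)$ modulo the length of the cycle. Taking $x=x_t$ in the associativity relation and using continuity in $t$, we find that
\begin{equation}\label{eq:mult}
j^{y\circ_iz}\text{ is the image of }j^y\text{ in }|y\circ_iz|.
\end{equation}

Put $u_t=j^{x_t}$, a monotone surjection of $\R/\Z$ with $u_t(0)=t$. We have $x_s\circ_1x_t=x_{u_t(s)}$, so \eqref{eq:mult} gives $u_{u_t(s)}=u_tu_s$. If $u_t(s)=s$, then $u_s=u_tu_s$, and so $u_t=\id$. In particular $u_0=\id$. Choosing $s$ with $u_t(s)=0$ gives $u_tu_s=\id$. Thus the $u_t$ form a transitive group $U$ of homeomorphisms, in which only the identity has a fixed point.

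Let $T$ be the set of normalized graphs made of two incoming circles joined by an edge of length $1$. For $y\in T$, let $J(y)$ be the set of times at which $j^y$ lies on the second circle, away from the end of that edge. It is an open arc whose closure is not all of $\R/\Z$. By \eqref{eq:mult},
\[J(y\circ_ix_t)=J(y)\qquad\text{and}\qquad J(x_t\circ_1y)=u_t^{-1}J(y).\]
Operations of the first kind move the ends of the edge to arbitrary positions, and those of the second kind then move the output leg to an arbitrary position. So any $y,y'\in T$ satisfy $J(y')=uJ(y)$ for some $u\in U$. If $J(y')\subset J(y)$, then $u$ maps a closed arc into itself, has a fixed point, and is the identity. Therefore $J(y')$ is never a proper subset of $J(y)$.

Now let $w$ consist of incoming circles $C_1,C_2,C_3$, where $C_2$ is joined to $C_1$ and to $C_3$ by edges of length $1$ ending at distinct points of $C_2$. Put the output leg in the middle of the edge at $C_1$. Let $z',z\in T$ be the subgraphs spanned by $C_1,C_2$ and by $C_2,C_3$, with any output legs. As $f^{z'}$ and $f^z$ are surjective, there are $y',y\in T$ with
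\[w=y'\circ_1z'=y\circ_2z.\]
Let $J$ be the set of times at which $j^w$ lies on $C_3$, away from the end of its edge. By \eqref{eq:mult}, the first decomposition gives $J=J(y')$. The second shows that $J$ is the set of times at which $j^y$ is at a position $s\in J(z)$ of the second circle of $y$. The arc $J(z)$ misses an open set. It also misses the end of the edge of $y$, since that end lands on $C_2$. So $J(y')=J$ is a proper subset of $J(y)$, a contradiction.
\end{proof}

\section{Normalized cacti as an $E_2$-operad}

The lobes of a cactus touch, so cacti are not admissible graphs, and we treat them directly. Recall from \cite[Section 4]{Sal} the operad $MS$, with $MS(0)=*$ and
\[MS(k)=\cact^1(k)\times Mon(I,\partial I)\qquad(k\ge1).\]
Here $\cact^1(k)$ is the space of normalized spineless cacti, and $Mon(I,\partial I)$ is the space of continuous non-decreasing surjections of $[0,1]$, which parametrize the outside of the cactus. Composition identifies a lobe with the outside of another cactus by means of this parametrization. The operad $MS$ is equivalent to the little $2$-discs operad \cite{MS,Sal}. In particular each $\cact^1(k)$ is connected and aspherical.

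Let $A(k)\subset\cact^1(k)$ be the set of the $k!$ cacti whose lobes all meet at the base point. A composite in $MS$ of such cacti, with any parametrizations, is again such a cactus.

\begin{theorem}\label{thm:D}
The composition of normalized cacti extends to a $B\OO$-algebra structure in which $A$ is a subalgebra. Every such extension, including that of \cite{BCLRRW}, is equivalent to the little $2$-discs operad.
\end{theorem}

\begin{proof}
By Example~\ref{ex:S1}(a), the formula $h_t(x,f)=(x,f^t)$ defines a straightening of the $\OO$-algebra $MS$, with image $\cact^1$. Theorem~\ref{thm:straight} gives a $B\OO$-algebra equivalent to $MS$. Its binary compositions glue along the linear parametrization, so they are those of normalized cacti, and $A$ is a subalgebra. The structure in \cite[Section 5.2]{BCLRRW} is defined by composing suitably parametrized cacti in $MS$ and forgetting the parametrization, so it also preserves $A$.

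It remains to show that any two extensions preserving $A$ are equivalent. We use the groupoids familiar from the colored braid model of the little discs \cite[Chapter 5]{Fr}. Write $X=\cact^1$ and fix an extension. The fundamental groupoids $\Pi X$ form an algebra over the operad $\Pi B\OO$, and the full subgroupoids $\Pi(X,A)$ form a subalgebra. A path in $B\OO$ acts as a natural isomorphism. Its components at objects of $A$ are paths in the discrete space $A$, and so are identities. Hence the action on $\Pi(X,A)$ factors through $\pi_0B\OO=\OO$. Thus $\Pi(X,A)$ is an operad in groupoids. It is determined by the unit, the symmetric group actions and the binary compositions, so it is the same for all extensions.

By \cite[Section 3.2]{BCLRRW}, $B\OO$ is the realization of a simplicial operad. That operad maps to $\Sing\,B\OO$, and so acts on $\Sing\,X$ and on the nerve $N\Pi X$. Realizing, we obtain maps of $B\OO$-algebras
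\[X\longleftarrow|\Sing\,X|\longrightarrow|N\Pi X|\longleftarrow|N\Pi(X,A)|.\]
They are equivalences because each $X(k)$ is connected and aspherical. The last algebra does not depend on the extension, which proves the theorem.
\end{proof}

\end{document}
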